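\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\HN}{\mathrm{HN}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\alt}{\operatorname{Alt}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\syl}{\operatorname{Syl}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\bar}{\overline}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}

\begin{document}
\title{A Characterization of the Harada--Norton Group by its 3-Fusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Astill identified the Harada--Norton group and its automorphism group from the normalizer of the centre of a Sylow $3$-subgroup, assumed to have characteristic three. We reach the same conclusion, modulo $O_{3'}(G)$, from the automorphisms induced on an extraspecial subgroup and one fusion condition. In particular both groups are determined by their $3$-fusion systems. Nothing is assumed about the simple sections of $G$. The main tool extends the Feit--Thompson lemma on $(3,3,3)$-triples and is proved using $3$-adic curves.
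\end{abstract}
\maketitle

\section{Introduction}

The sporadic group $\HN$ was found by Harada \cite{Harada} and constructed by Norton, and Segev \cite{Segev} proved its uniqueness from two involution centralizers. Astill \cite{Astill} characterized $\HN$ and $\aut(\HN)$ at the prime three (Theorem \ref{astill} below). Her hypothesis prescribes the whole of $N_G(Z)$, where $Z$ is the centre of a Sylow $3$-subgroup. It requires a subgroup $Q\cong 3^{1+4}_+$ to be normal in $N_G(Z)$, and it requires $C_G(Q)\leq Q$. In this article both requirements are removed.

\begin{hyp}\label{hyp}
Let $G$ be a finite group, $S\in\syl_3(G)$, $Z$ the centre of $S$ and $Q\trianglelefteq S$. Assume that
\begin{enumerate}[$(i)$]
\item $Q\cong 3^{1+4}_+$;
\item $C_S(Q)\leq Q$;
\item $Q$ contains a $G$-conjugate of $Z$ other than $Z$; and
\item $N_G(Q)/QC_G(Q)$ has shape $4^{\cdot}\alt(5)$ or $4^{\cdot}\sym(5)$.
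\end{enumerate}
\end{hyp}

\begin{thm}\label{main}
Under Hypothesis \ref{hyp}, $G/O_{3'}(G)\cong\HN$ or $\aut(\HN)$.
\end{thm}

The converse also holds, since the hypothesis depends only on the $3$-fusion system of $G$. For the same reason we obtain the following.

\begin{cor}
Let $L$ be $\HN$ or $\aut(\HN)$. A finite group $G$ has the same $3$-fusion system as $L$ if and only if $G/O_{3'}(G)\cong L$.
\end{cor}

As in \cite{Astill}, the aim is to recognize $G$ without applying the classification of finite simple groups to it and without a $\mathcal K$-group hypothesis. We do use the Thompson--Glauberman theorem that non-abelian simple $3'$-groups are Suzuki groups (see \cite{TW}), which is independent of the classification. We also use tabulated properties of $\HN$, $\HS$ and small alternating groups. One of these, the list of maximal subgroups of $\HN$ \cite{NW}, was compiled using the classification to name the simple subgroups of $\HN$. That is a statement about one explicit finite group, and we have not reproved it.

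Parker and Semeraro \cite{PSem} have computed the reduced fusion systems on groups of order $3^6$. Passing from a fusion system to a group is a different problem, whose difficulty lies in the cores $O_{3'}(C_G(x))$. Feit and Thompson \cite{FT} exploited the fact that a group generated by two elements of order three, with product of order three, has an abelian normal subgroup of index three. This lets one calculate class multiplication constants locally, as in the work of Parker and Stroth on the McLaughlin group \cite{McL}. With arbitrary cores those constants involve unknown blocks. The general results on strongly $p$-embedded subgroups in \cite{PS} do not apply either, as they assume a trivial core and a $\mathcal K$-group hypothesis.

In Section \ref{triples} we extend the Feit--Thompson argument to elements of the cosets $xO_{3'}(C_G(x))$. The idea of studying generation of a finite group by reducing a cover of curves modulo $p$ is due to Raynaud \cite{Raynaud}. The radius of convergence and its concavity come from the theory of $p$-adic differential equations \cite{Bal,Ked}. In Section \ref{embedded} we deduce a formula for the principal block and exclude several strongly $3$-embedded subgroups. Section \ref{local} determines $N_G(Z)$ modulo its core. In Section \ref{final} we apply Astill's theorem to a section $M/O_{3'}(M)$ of $G$ and prove that $M=G$.

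Groups are finite, and the notation for extensions is that of the {\sc Atlas} \cite{atlas}. We write $\mathbf Z(H)$ for the centre of $H$ and $B_0(H)$ for the set of irreducible characters in its principal $3$-block. An element is $3$-singular if its order is divisible by three.

\section{Preliminary Results}

\begin{thm}[Astill \cite{Astill}]\label{astill}
Suppose that $G$ satisfies Hypothesis \ref{hyp} and, in addition, that $Q=O_3(N_G(Z))$ and $C_G(Q)\leq Q$. Then $G\cong\HN$ or $\aut(\HN)$.
\end{thm}

\begin{thm}[Smith--Tyrer \cite{ST}]\label{ST}
Let $G=O^3(G)$ have a non-cyclic abelian Sylow $3$-subgroup $P$ with $|N_G(P):C_G(P)|=2$. Then $G$ is $3$-soluble.
\end{thm}

\begin{thm}[Holt \cite{Holt}]\label{holt}
Let $G$ be a non-abelian simple transitive permutation group in which a $2$-central involution fixes exactly one point. Then a point stabilizer is either soluble or an alternating group.
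\end{thm}

\begin{thm}[{Prince; see \cite[Theorem 2.6]{Astill}}]\label{prince}
Let $x\in G$ have order three, with $C_G(x)$ isomorphic to the centralizer in $\sym(9)$ of an element of cycle type $3^3$. Suppose that an elementary abelian subgroup $J\leq C_G(x)$ of order $27$ normalizes no non-trivial $3'$-subgroup of $G$. Then $J\trianglelefteq G$ or $G\cong\sym(9)$.
\end{thm}

\begin{lemma}\label{functor}
Let $A\leq G$ be an elementary abelian $3$-group of rank at least three, with $C_G(a)$ $3$-constrained for all $a\in A^\#$. Then $\Theta_A:=\gen{O_{3'}(C_G(a))\mid a\in A^\#}$ is a $3'$-group and $C_{\Theta_A}(a)=O_{3'}(C_G(a))$ for $a\in A^\#$. Moreover $\Theta_A=\Theta_B$ for every non-cyclic $B\leq A$.
\end{lemma}
\begin{proof}
By $3$-constraint, $a\mapsto O_{3'}(C_G(a))$ is a signalizer functor. Its values are $\mathcal K$-groups by \cite{TW}, so it is complete by McBride's theorem \cite{McB,Flavell}. The last claim follows by coprime action.
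\end{proof}

A subgroup $M<G$ is \emph{strongly $3$-embedded} if three divides $|M|$ but does not divide $|M\cap M^g|$ for $g\notin M$. Equivalently, three divides $|M|$ and $M$ contains the normalizer of one of its Sylow $3$-subgroups and the centralizer of each of its elements of order three.

\begin{lemma}\label{basic}
Let $M$ be strongly $3$-embedded in $G$.
\begin{enumerate}[$(i)$]
\item Each non-trivial $3$-subgroup of $G$ fixes exactly one coset of $M$. If $H\leq G$, $H\nleq M$ and three divides $|H\cap M|$, then $H\cap M$ is strongly $3$-embedded in $H$.
\item A $3'$-subgroup normalized by a subgroup $3^2$ of $M$ lies in $M$.
\item Suppose that $O_{3'}(G)=1$ and that $M/O_{3'}(M)$ has a unique minimal normal subgroup, which is non-abelian of index prime to three. Then $O^{3'}(G)$ is simple, it is the only minimal normal subgroup of $G$, and $G=O^{3'}(G)M$.
\end{enumerate}
\end{lemma}
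\begin{proof}
Part $(i)$ is standard and $(ii)$ is coprime action. In $(iii)$, a minimal normal subgroup $N$ has order divisible by three, so $N\cap M$ contains a Sylow $3$-subgroup of $M$. Hence $N=O^{3'}(G)$ is non-abelian and $G=NM$. If $N$ had several simple factors, each would centralize a non-trivial $3$-subgroup of $M$, giving $N\leq M$.
\end{proof}

\begin{lemma}\label{HN}
Let $\HN\cong L\leq L^*\leq\aut(L)=L{:}2$.
\begin{enumerate}[$(i)$]
\item $L$ has trivial Schur multiplier, $L^*$ satisfies the hypothesis of Theorem \ref{astill}, and every involution of $L^*$ centralizes an element of order three.
\item $L^*$ has two classes of elements of order three, both rational, with representatives $z\in Z$ and $a$. We have $|C_{L^*}(z)|=29160\,|L^*:L|$, $C_L(a)=\gen a\times\alt(9)$, $N_L(\gen a)/\gen a\cong\sym(9)$ and $C_{\aut(L)}(a)=\gen a\times\sym(9)$. If $b\in\alt(9)$ has cycle type $3^2$ or $3^3$, then $\gen{a,b}$ contains a conjugate of $z$.
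\item Let $t$ be a $2$-central involution and $Q_t:=O_2(C_L(t))$. Then $Q_t\cong2^{1+8}_+$, and $C_L(t)/Q_t\cong\alt(5)\wr2$ is irreducible on $Q_t/\gen t$. Also $C_{L^*}(Q_t)=\gen t$, and $Q_t$ is characteristic in a Sylow $2$-subgroup of $L^*$.
\item There is a fours group $F=\gen{t,f}\leq Q_t$ such that $f\gen t$ is $2$-central in $C_L(t)/\gen t$, $C_L(F)$ has order $2^{13}\cdot3$ and a normal $3$-complement, and $N_L(F)$ contains a subgroup $3^2$.
\item A maximal subgroup of $L$ either has shape $2^{\cdot}\HS.2$ and index $1539000=3^4\cdot19000$, or has index with $3'$-part at least $187264$.
\end{enumerate}
\end{lemma}
\begin{proof}
See \cite{atlas,NW} and \cite[Section 4]{Astill}, in particular Lemmas 4.1--4.3, 4.8, 4.12, 4.14 and 4.18 there and their proofs.
\end{proof}

For a group $K$, consider the non-zero representations of central extensions of $K$ by $3'$-groups in which the extending group acts by scalars. Let $\mu(K)$ be the least degree of one whose character vanishes on all $3$-singular elements. Then $|K|_3$ divides $\mu(K)$, and $\mu(K_0)\leq\mu(K)$ for $K_0\leq K$.

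\begin{lemma}\label{clifford}
Let $R$ be a normal $3'$-subgroup of $N$ and $\xi$ a character of $N$ vanishing on $3$-singular elements. An irreducible constituent $\theta$ of $\xi_R$ with inertia group $I$ has multiplicity divisible by $|I/R|_3$ and at least $\mu(I/R)$. Thus $\xi(1)\geq|N:I|\,\theta(1)\,\mu(I/R)$.
\end{lemma}
\begin{proof}
The $\theta$-homogeneous part of $\xi_I$ is obtained by averaging against $\bar\theta$ over cosets of $R$, so it vanishes on $3$-singular elements. It is afforded by the tensor product of a projective representation extending $\theta$ and a projective representation $\pi$ of $I/R$. The factor set may be taken of $3'$-order, because $\theta$ extends to $RP$ for $P\in\syl_3(I)$. The first factor has non-zero trace somewhere on each coset of $R$. Hence the trace of $\pi$ vanishes on $3$-singular elements.
\end{proof}

\begin{lemma}\label{mu}
\begin{enumerate}[$(i)$]
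\item If $K\leq\alt(9)$, then $|\alt(9):K|\,\mu(K)\geq162$.
\item If $\alt(9)\nleq K\leq\sym(9)$, then $|\sym(9):K|\,\mu(K)\geq486$.
\item If $K<\HN$, then $|\HN:K|\,\mu(K)>8\cdot10^7$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the character tables in \cite{atlas}. Faithful irreducible characters of $2^{\cdot}\alt(n)$ have even degree for $n=7$ and degree divisible by eight for $n=8,9$. So only ordinary characters need attention in the following bounds.

The irreducible characters of $\alt(7)$ of degree at most nine are positive on $3$-cycles, so $\mu(\alt(7))\geq18$. Among those of $\alt(8)$ of degree less than $45$, only the one of degree $20$ is negative on type $3^2$, and only those of degree $21$ vanish there. On $3$-cycles these take the values $5$ and $6,-3,-3$, and the only other negative value is $-1$, in degree $14$. Hence $\mu(\alt(8))=45$, attained only by the two irreducible characters of that degree. They are interchanged by $\sym(8)$, so $\mu(\sym(8))\geq54$.

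The irreducible characters of $\alt(9)$ of degree at most $81$ are non-negative on type $3^2$. Those vanishing there are positive on type $3^3$, except for the one of degree $27$, which is zero on type $3^3$ and positive on $3$-cycles. So $\mu(\alt(9))\geq162$.

The proper subgroups of $\alt(9)$ whose index has $3'$-part at most five are $\alt(8)$, $\sym(7)$ and $2^3{:}\SL_3(2)$, of indices $9$, $36$ and $135$. The last is self-normalizing in $\sym(9)$. Parts $(i)$ and $(ii)$ follow.

In $(iii)$ we are done if the index has $3'$-part at least $187264$, on multiplying by $3^6$. Proper subgroups of $\HS$ have index at least $100$ and $|\HS|_3=9$. So by Lemma \ref{HN}$(v)$ only the case $K\geq2^{\cdot}\HS$ remains. The irreducible characters of $2^{\cdot}\HS$ of degree less than $56$ have degree $1$ or $22$ and are positive on elements of order three. Thus the product is at least $1539000\cdot56$.
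\end{proof}

\section{A Theorem on Triples of Elements}\label{triples}

\begin{thm}\label{triple}
Let $X=\gen{g_1,g_2,g_3}$ with $g_1g_2g_3=1$. Suppose that $g_i=x_iu_i$, where $x_i$ has order three and $u_i\in O_{3'}(C_X(x_i))$. If $x_1,x_2,x_3$ are not all conjugate in $X$, then $X$ has no strongly $3$-embedded subgroup.
\end{thm}

We assume the hypothesis of the theorem throughout this section. Let $k$ be an algebraically closed, spherically complete extension of $\mathbb Q_3$ with $|k^\times|=\mathbb R_{>0}$ and uncountable residue field. Let $\zeta\in k$ be a primitive cube root of unity.

For a connected smooth projective curve $Y$ over $k$, the Berkovich space $Y^\an$ is compact, Hausdorff and arcwise connected. It consists of $Y(k)$ and the points of type 2. Besides the maximum and identity principles, we use the following standard facts \cite{Ber90,BPR}; for the last see \cite[Section 6.3]{Ber93}.
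\begin{enumerate}
\item[(B1)] A type 2 point $y$ is an absolute value $|\cdot|_y$ on $k(Y)$, whose residue field is the function field of a smooth projective curve $C_y$. Directions at $y$ correspond to closed points $v$ of $C_y$. If $|f|_y=1$, then $-\log|f|$ has slope $\operatorname{ord}_v\tilde f$ in direction $v$, where $\tilde f$ is the residue of $f$. In particular the slopes at $y$ sum to zero.
\item[(B2)] For given $f\in k(Y)$, all but finitely many directions at $y$ are open discs which are components of $Y^\an\setminus\{y\}$ and on which $|f|=|f|_y$.
\item[(B3)] If a finite group acts faithfully on $Y$, the kernel of the action of the stabilizer of $y$ on $C_y$ is a $3$-group, the \emph{inertia group}. It is the stabilizer of all but finitely many directions at $y$.
\item[(B4)] A finite \'etale Galois cover of a disc splits if its degree is prime to three.
\end{enumerate}
By (B2), any countable set of functions has the same absolute values at $y$ as at the $k$-points in all but countably many directions. We call these directions and points \emph{general}.

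Let $E$ be the elliptic curve $\beta^2=\alpha^3+1$, with invariant derivation $\partial=\beta\,d/d\alpha$. The automorphism $\omega:(\alpha,\beta)\mapsto(\zeta\alpha,\beta)$ has quotient $\mathbb P^1$ and fixed points $P_1=(0,1)$, $P_2=(0,-1)$ and $P_3=\infty$. As $j(E)=0$ is integral, $E^\an$ is uniquely arcwise connected.

The equation reduces to the cuspidal cubic $\beta^2=(\alpha+1)^3$, whose generic point defines a type 2 point $\eta$. The residue classes of the smooth points of this cubic are directions at $\eta$, and they are translates of one another. The $P_i$ lie in three of them. On the class of $P_1$ the function
\[t=\int_0^\alpha\frac{d\alpha}{\beta}=\sum_{n\geq0}\binom{-1/2}{n}\frac{\alpha^{3n+1}}{3n+1}\]
has integral coefficients, so it is an isomorphism onto the open unit disc. By translation, $E(k)$ is partitioned into open unit discs with coordinates $t$ such that $\partial=d/dt$. All radii are measured in these coordinates.

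Near $P_i$ we normalize $t(P_i)=0$, so that $\omega$ multiplies $t$ by $\zeta$. Let $\eta_i(r)$ be the Gauss point of the disc $|t|\leq r$ about $P_i$, and put $\eta_i(1)=\eta$. For a type 2 point $\xi$ of $E^\an$, put $r(\xi)=r$ if $\xi$ is the Gauss point of a disc of radius $r<1$, and $r(\xi)=1$ otherwise. No open disc of radius at most $r(\xi)$ contains $\xi$.

Let $\Gamma\leq X\times\gen\omega$ be generated by the elements $(g_i,\omega)$, whose product is $1$. Put $\Gamma_0:=\Gamma\cap X$ and $\hat x_i:=(x_i,\omega)$. Riemann's existence theorem gives a connected $\Gamma$-cover $Y\to\mathbb P^1$ with $Y/\Gamma_0=E$, branched only below the $P_i$, and points $p_i$ above $P_i$ with stabilizer $\gen{(g_i,\omega)}$. Let $E^\circ=E\setminus\{P_1,P_2,P_3\}$, with preimage $Y^\circ$. Choose a finite $\Gamma$-stable set $\mathcal A$ of generators of the $k$-algebra $\mathcal O(Y^\circ)$ and define
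\[R(y):=\min\Big\{1,\ \liminf_{n\to\infty}\big(\max_{f\in\mathcal A}|\partial^nf/n!|_y\big)^{-1/n}\Big\}.\]
This is $\Gamma$-invariant, so we also regard it as a function on $(E^\circ)^\an$.

Let $p\in E^\circ(k)$ and $\rho\leq1$. By Taylor's formula, $R(p)\geq\rho$ exactly when the open disc of radius $\rho$ about $p$ avoids the $P_i$ and $Y\to E$ splits over it. At a type 2 point, $R$ takes the same value as at a general point. In particular $R>0$. Call a type 2 point $y$ \emph{wild} if its inertia group $I_0(y)$ in $\Gamma_0$ is non-trivial.

\begin{lemma}\label{cauchy}
Let $y\in Y^\an$ be a type 2 point above $\xi\in E^\an$.
\begin{enumerate}[$(i)$]
\item If $\rho\leq\min\{R(\xi),r(\xi)\}$, then $\rho^n|\partial^nf/n!|_y\leq|f|_y$ for all $f\in k(Y)$ and $n\geq0$.
\item If $R(\xi)<r(\xi)$, then $y$ is wild. If $\xi=\eta$ and $R(\eta)=1$, then $y$ is not wild.
\item On the tree $T$ spanned by $P_1,P_2,P_3,\xi$, with the $P_i$ removed, $\log R$ is superharmonic. That is, it is concave on closed edges, and its value at a point is at least its mean over every sufficiently small sphere in $T$ about that point.
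\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ Take a general point $p$ for $y$. The open disc of radius $\rho$ about its image lifts to a disc through $p$. This disc avoids $y$, so $|f|=|f|_y$ on it. Now apply Cauchy's estimate at $p$.

$(ii)$ If $I_0(y)=1$, a general direction at $y$ maps isomorphically onto a component of $E^\an\setminus\{\xi\}$. That component contains the open disc of radius $r(\xi)$ about each of its $k$-points, so $R(\xi)\geq r(\xi)$. If $R(\eta)=1$, the cover splits over a general direction at $\eta$, so $I_0(y)=1$ by (B3).

$(iii)$ For $0\neq h\in\mathcal O(E^\circ)$, the slope of $\log|h|$ is non-positive in every direction leaving $T$, as $h$ has no poles there. By (B1), $\log|h|$ is subharmonic on $T$. For $f\in\mathcal O(Y^\circ)$, the maximum of $\log|f|$ over a fibre is $\max_j j^{-1}\log|h_j|$, where the $h_j$ are the elementary symmetric functions of the $\Gamma_0$-conjugates of $f$. Convexity and the mean value inequality pass to maxima and upper limits.
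\end{proof}

Put $R_i(r):=R(\eta_i(r))$, so that $R_i(r)\leq r$. Near $p_i$ the cover $Y\to E$ has the form $s^m=t$, where $m$ is the order of $u_i$. So $R_i(r)=r$ for small $r$ by (B4). By concavity, $R_i(r)/r$ is non-increasing on $(0,1]$ and continuous on $(0,1)$. Set
\[s_i:=\sup\{r<1\mid R_i(r)>|\zeta-1|r\}.\]
Let $B_i$ be the component containing $p_i$ of the preimage of the disc $|t|<s_i$, and let $K_i$ be its stabilizer in $\Gamma_0$.

\begin{lemma}\label{branch}
For each $i$ the following hold.
\begin{enumerate}[$(i)$]
\item $K_i\leq C_X(x_i)$.
\item There is $r_i<s_i$ with $R_i(r_i)<r_i$.
\item $R_i(r)\leq R_i(r_i)$ whenever $r_i<r<s_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ We claim that, for a suitable sign and all $f\in\mathcal O(Y^\circ)$,
\begin{equation}\label{transport}
f\circ\hat x_i^{\pm1}=\sum_{n\geq0}(\zeta-1)^nt^n\,\partial^nf/n!\qquad\text{on }B_i\setminus\{t=0\}.
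\end{equation}
By the choice of $s_i$ and the maximum principle, the series converges uniformly above each closed annulus. Near $p_i$ it is Taylor's formula for the map $s\mapsto(1+(\zeta-1))^{1/m}s$. This multiplies $s$ by a primitive cube root of unity, so it is an element of order three in the stabilizer of $p_i$. As $B_i\setminus\{t=0\}$ is connected, (\ref{transport}) follows. The group $K_i$ fixes $t$ and commutes with $\partial$, so it commutes with $\hat x_i$.

$(ii)$ Otherwise, by continuity, $R_i(r)=r$ for all $r<1$. Letting $r\to1$ in Lemma \ref{cauchy}$(i)$ gives $R(\eta)=1$. So $R_j(r)=r$ for all $j$ and $r$, and $s_j=1$. By (\ref{transport}) and Lemma \ref{cauchy}$(i)$,
\[|f\circ\hat x_j^{\pm1}-f|\leq|\zeta-1|\,|f|\]
at the points of $B_j$ above $\eta_j(r)$, and hence at a limit point $y_j$ above $\eta$. Thus $\hat x_j$ lies in the inertia group of $y_j$ in $\Gamma$. That group meets $\Gamma_0$ trivially by Lemma \ref{cauchy}$(ii)$, so it equals $\gen{\hat x_j}$. The $y_j$ lie in one $\Gamma$-orbit and the $\hat x_j$ have the same second coordinate. So the $x_j$ are all conjugate, contrary to hypothesis.

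$(iii)$ Let $N:=O_{3'}(K_i)$. By $(i)$, $u_i\in K_i\cap O_{3'}(C_X(x_i))\leq N$. So $B_i/N$ is an \'etale Galois cover of the whole disc $|t|<s_i$. Let $D$ be its part above $|t|\leq r$.

Suppose that $R_i(r_i)<\rho<\min\{R_i(r),r_i\}$. By the maximum principle $R\geq R_i(r)$ on the circle $|t|=r$. So $Y$, and with it $D$, splits over every open disc of radius $\rho$ in that circle. For $h\in\mathcal O(D)$, Cauchy's estimate gives $|\partial^nh/n!|\leq\rho^{-n}\sup_D|h|$ above the circle, and the maximum principle extends this to all of $D$. Hence $D$ splits over every open disc of radius $\rho$ in $|t|\leq r$. Those discs which lie in the circle $|t|=r_i$ avoid $P_i$, so $Y$ splits over them by (B4). This gives $R_i(r_i)\geq\rho$, a contradiction.
\end{proof}

Let $U$ be the complement in $E^\an$ of the three closed discs $|t|\leq r_i$ about the $P_i$.

\begin{lemma}\label{constant}
There is a constant $\rho<\min_ir_i$ such that $R(\xi)=\rho$ for every type 2 point $\xi\in U$.
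\end{lemma}
\begin{proof}
Let $\rho:=\min_iR_i(r_i)$ and let $T_0$ be the tree spanned by $\xi$ and the points $\eta_i(r_i)$. The maximum principle gives $R\geq\rho$ on $T_0$. By Lemma \ref{branch}$(iii)$ the value $\rho$ is attained in the interior of an edge. By Lemma \ref{cauchy}$(iii)$ it is attained on that closed edge, then on the adjacent edges, and so on all of $T_0$. In particular $\rho=R_i(r_i)<r_i$ for each $i$.
\end{proof}

\begin{lemma}\label{tail}
Let $D\subseteq U$ be a closed disc of radius $\rho$ and $D'$ a component of its preimage in $Y^\an$. Then $D'$ has a single boundary point, and exactly one direction there leaves $D'$.
\end{lemma}
\begin{proof}
We have $R\geq\rho$ on $D$ by the maximum principle, so the cover splits over each open disc of radius $\rho$ in $D$. Thus $D'$ consists of one point $y$ above the Gauss point of $D$ and open discs mapping isomorphically to their images.

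Choose $\lambda\in k$ with $|\lambda|=\rho$, centre $t$ in $D$, and let $\tau$ be the residue of $t/\lambda$ at $y$. If $v\in C_y$ is a direction inside $D'$, then $\tau-\tau(v)$ is a uniformizer, so $d\tau$ has neither a zero nor a pole at $v$.

By Lemmas \ref{cauchy}$(i)$ and \ref{constant}, $|\lambda\partial f|\leq|f|$ holds at $y$ and along an initial segment of each outward direction $v$. So $\lambda\partial$ induces the derivation $d/d\tau$ on the residue field. If $\tilde f$ is a uniformizer at an outward direction $v$, then (B1) gives $\operatorname{ord}_v(d\tilde f/d\tau)\geq1$. Hence $d\tau$ has a pole at $v$, and its order is at least two because an exact differential has no residues. A canonical divisor has degree at least $-2$, so there is only one such $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{triple}]
Remove from $Y^\an$ all the sets $D'$ of Lemma \ref{tail}, and call the rest $W$. An arc with ends in $W$ cannot meet any $D'$, since it would have to enter and leave by the same direction. So $W$ is connected, and it is $\Gamma$-stable. Each point of $W$ lies in a translate of some $B_i$ or above some $\xi\in U$. In the second case $r(\xi)>\rho=R(\xi)$, so the point is wild.

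Suppose that $M$ is strongly $3$-embedded in $X$, and let $\Gamma$ act on the set $\Omega$ of cosets of $M$ through its projection onto $X$. We define an equivariant map $\ell:W\to\Omega$. On $B_i\cap W$ let $\ell$ be the unique fixed point of $x_i$, and extend by translation. This is well defined, since the stabilizer $K_i\gen{\hat x_i}$ of $B_i$ centralizes $x_i$. At a wild point $y$ let $\ell(y)$ be the unique fixed point of $I_0(y)$. The two rules agree where both apply, by Lemma \ref{branch}$(i)$.

Let $y\in W$ lie above $U$. Its stabilizer normalizes $I_0(y)$ and so fixes $\ell(y)$. If $y'\in W$ is close to $y$, then $y'$ is wild and $I_0(y')$ stabilizes $y$, so $\ell(y')=\ell(y)$. As the $B_i$ are open, $\ell$ is locally constant, and therefore constant. So $X$ fixes a point of $\Omega$, which is absurd.
\end{proof}

\section{Strongly 3-Embedded Subgroups}\label{embedded}

In this section $G$ is any group with a strongly $3$-embedded subgroup $M$. We set $n:=|G:M|$ and $\Theta:=O_{3'}(M)$. Note that $n-1$ is a non-empty sum of indices of $3'$-subgroups of $M$. For $x\in M$ of order three, let $\mathcal C(x)$ be the set of $G$-conjugates of elements of $xO_{3'}(C_G(x))$.

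We recall some consequences of Brauer's second and third main theorems \cite{Navarro}. Put $C:=C_G(x)$ and $O:=O_{3'}(C)$.
\begin{itemize}
\item If $\chi\in B_0(G)$, then $\chi$ is constant on $xO$. If $\chi\notin B_0(G)$ is irreducible and $C$ is $3$-constrained, then $\chi$ has mean zero on $xO$, because $C/O$ has only one block.
\item We have $\sum_{\chi\in B_0(G)}|\chi(x)|^2\leq|C/O|$, with equality if $C$ is $3$-constrained. The columns of $B_0(G)$ at non-conjugate $3$-elements are orthogonal.
\item For $\chi\in B_0(G)$ write $\chi_M=\chi^\circ+\chi'$, where $\chi^\circ$ collects the constituents with $\Theta$ in their kernel. Then $\chi'$ vanishes on $3$-singular elements, since its constituents lie outside $B_0(M)$.
\end{itemize}

\begin{lemma}\label{count}
Let $x_1,x_2,x_3\in M$ have order three and not all be conjugate in $G$.
\begin{enumerate}[$(i)$]
\item If $g_i\in\mathcal C(x_i)$ and $g_1g_2g_3=1$, then one conjugate of $M$ contains all the $g_i$.
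\item If some $C_G(x_i)$ is $3$-constrained, then
\[\sum_{\chi\in B_0(G)}\frac{\chi(x_1)\chi(x_2)\chi(x_3)}{\chi(1)}=\frac1n\sum_{\psi\in B_0(M/\Theta)}\frac{\psi(x_1)\psi(x_2)\psi(x_3)}{\psi(1)}.\]
\item Let $V\leq M$ have exponent three, and let $\mathcal Y$ be a union of sets $\mathcal C(x)$ with $x$ not conjugate into $V$. Then $|gV\cap\mathcal Y|\leq1$ for all $g\notin M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part $(i)$ follows from Theorem \ref{triple} and Lemma \ref{basic}$(i)$. Hence $G$ contains exactly $n$ times as many such triples as $M$. The set $\mathcal C(x_i)$ has the same density $\delta_i$ in $G$ as in $M$. By Frobenius' formula and the facts above, the two numbers of triples are the two sums in $(ii)$ multiplied by $|G|^2\delta_1\delta_2\delta_3$ and $|M|^2\delta_1\delta_2\delta_3$ respectively. This proves $(ii)$. If $g,gv\in\mathcal Y$ with $v\in V^\#$, then $(i)$ applied to $(g,v,(gv)^{-1})$ gives $g\in M$, which proves $(iii)$.
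\end{proof}

By linearity, $(ii)$ applies to any cubic form, with no pure cubes, in the values on non-conjugate elements of order three with $3$-constrained centralizers. We also use two classical facts. If $|G|_3=9$, all characters in $B_0(G)$ have degree prime to three \cite{BF}. If $G$ has no normal $3$-complement, its principal block has at least two irreducible Brauer characters \cite{Navarro}.

\begin{lemma}\label{small}
$M/\Theta$ is not of the form $3^2{:}A$ with $A$ a group of diagonal matrices in $\mathrm{GL}_2(3)$.
\end{lemma}
\begin{proof}
Suppose it is, and let $P=\gen{x_1}\times\gen{x_2}\in\syl_3(M)$ with $A$ diagonal in this basis. If $A\leq\gen{-1}$, then $G$ is $3$-soluble by Burnside's transfer theorem or Theorem \ref{ST}. So $G=O_{3'}(G)N_G(P)=M$, which is false.

Suppose that $M/\Theta\cong\sym(3)\times3$, with $x_1$ inverted. By transfer $G$ has a normal subgroup $G_0$ of index three containing $x_1$. Half of the elements of $M\setminus G_0$ have order three modulo $\Theta$. Their conjugates make up half of $G\setminus(G_0\cup M)$, which is a union of cosets of $\gen{x_1}$. This contradicts Lemma \ref{count}$(iii)$.

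So $M/\Theta\cong\sym(3)\times\sym(3)$. For $\chi\in B_0(G)$ let $b,b',c$ be its values at $x_1,x_2,x_1x_2$. These are integers, congruent and non-zero modulo three, and
\[\sum b^2=\sum b'^2=18,\qquad\sum c^2=9,\qquad\sum bb'=0.\]
The principal blocks of the three centralizers have $2$, $2$ and $1$ irreducible Brauer characters, so $|B_0(G)|\geq7$. It follows that $|B_0(G)|=9$ and $c=\pm1$ throughout.

Replace each $\chi$ by $c\chi$. Then $b,b'\in\{1,-2\}$, each equals $-2$ three times, and they do so simultaneously once. So four of the signed characters have values $(1,1,1)$. Restriction to $P$ shows that their signed degrees $1,d_1,d_2,d_3$ are congruent to $1$ modulo nine. The form $b(b+2c)(b'+2c)$ vanishes on the other five, so Lemma \ref{count}$(ii)$ gives
\[1+\frac1{d_1}+\frac1{d_2}+\frac1{d_3}=\frac4n.\]
The left side is at least $5/8$, whereas $n\geq10$.
\end{proof}

\begin{lemma}\label{A6}
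$M/\Theta$ is not isomorphic to $\alt(6)$ or $\sym(6)$.
\end{lemma}
\begin{proof}
Suppose it is. By Lemma \ref{basic} we may assume that $G$ is simple. Let $|M/\Theta|=360e$, and let $b,c$ be the values of $\chi\in B_0(G)$ on the two classes of elements of order three. Then $b\equiv c\not\equiv0\pmod3$, $\sum b^2=\sum c^2=9e$ and $\sum(b\pm c)^2=18e$. As $|B_0(G)|\geq4$, we have $b,c\in\{\pm1,\pm2\}$. The $3'$-subgroups of $M$ have index at least $36$, so Lemma \ref{count}$(ii)$ and the character table of $M/\Theta$ give
\begin{equation}\label{eqA6}
\sum_{\chi\in B_0(G)}\frac{bc(b+c)}{\chi(1)}=\frac{9e}{10n}<\frac1{20}.
\end{equation}

The trivial character contributes $2$. A negative term has $(b,c)=(-1,-1)$, $(-2,-2)$, $(2,-1)$ or $(-1,2)$. Now $\chi(1)+4(b+c)$ is a non-negative multiple of nine. Also $\chi(1)\neq5$, because the simple groups with an irreducible character of degree five are $\alt(5)$, $\alt(6)$, $\mathrm{PSL}_2(11)$ and $\mathrm{PSp}_4(3)$ \cite{Brauer}. So the last two types occur at most $2e$ times in all, with degree at least $14$.

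Some character has $b\neq c$, and $b+c$ never vanishes. So the first two types contribute at most $18e-5$ to $\sum(b+c)^2$. If $e=1$, the sum (\ref{eqA6}) is therefore at least $2-\frac34-\frac27$.

Let $e=2$. Type $(-2,-2)$ has degree at least $16$. Type $(-1,-1)$ has degree at least $17$, since degree eight would force $\chi'=0$, and every character of $\sym(6)$ of degree eight has $b+c>0$. So the sum is at least $2-1-\frac6{17}-\frac47>\frac1{20}$. Both cases contradict (\ref{eqA6}).
\end{proof}

\begin{lemma}\label{even}
Suppose that $G$ is simple, that $M/\Theta$ is $\sym(9)$, $\HN$ or $\aut(\HN)$, and that $O^{3'}(M)$ centralizes $\Theta$. Let $T\in\syl_2(M)$. If $M$ contains every proper subgroup of $G$ containing $O^{3'}(M)T$, then $|\Theta|$ is odd.
\end{lemma}
\begin{proof}
Otherwise choose an involution $v\in\Theta\cap\mathbf Z(T)$. Then $C_G(v)\leq M$. Every involution of $M/\Theta$ centralizes an element of order three, and the same holds in $M$ because $3$-elements centralize $\Theta$. So if $v^g\in M$, then three divides the order of $C_M(v^g)\leq M\cap M^g$, and $g\in M$. Thus $v$ fixes exactly one coset of $M$. In particular $n$ is odd and $v$ is $2$-central, contrary to Theorem \ref{holt}.
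\end{proof}

\begin{lemma}\label{S9}
$M/\Theta$ is not isomorphic to $\sym(9)$.
\end{lemma}
\begin{proof}
Take a counterexample with $|G|$ minimal, so that $O_{3'}(G)=1$. The group generated by three disjoint $3$-cycles normalizes no non-trivial $3'$-subgroup of $\sym(9)$. So $\Theta\neq1$ by Lemma \ref{basic}$(ii)$ and Theorem \ref{prince}.

The group $G_1:=O^{3'}(G)$ is simple. If $M\cap G_1$ covers $M/\Theta$, then $G=G_1$ by minimality, and we put $e=2$. Otherwise we put $e=1$ and replace $G$ and $M$ by $G_1\Theta$ and $(M\cap G_1)\Theta$, so that $M/\Theta\cong\alt(9)$. Minimality is not used in that case.

Let $1\neq\chi\in B_0(G)$, and let $b,c$ be its values on elements of order three of types $3^3$ and $3^2$. As $G=G_1\Theta$ and $\chi^\circ\neq0$, the kernel of $\chi$ does not contain $G_1$. So $\chi$ is faithful and $\chi'\neq0$. By Lemmas \ref{clifford} and \ref{mu}, $\chi'(1)\geq162$.

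Suppose that $e=2$ and $\chi'(1)<486$. By the same lemmas, the distinct non-trivial constituents of $\chi_\Theta$ are $O^{3'}(M)$-invariant and their degrees sum to at most two. Since $\alt(9)$ is the only composition factor of $M$ of order divisible by three, $O^{3'}(M)$ has no non-trivial image in $\mathrm{PGL}_2(\mathbb C)$. It therefore centralizes $\Theta$. By Lemma \ref{even}, $|\Theta|$ is prime to six, so the constituents are linear.

If $\chi'(1)<324$, there would be just one constituent, with multiplicity $162$ or $243$, contradicting $\det\chi=1$. So $\chi'(1)\geq324$. Moreover each constituent has at least four Galois conjugates. Hence $\chi$ has a Galois conjugate different from itself, which lies in $B_0(G)$ and has the same integer values $b,c$.

Return to the general case and put $p=b+c$, $q=b-c$ and $\Phi=bc(b+c)=p(p^2-q^2)/4$. Then $\sum p^2=\sum q^2=135e$ over $B_0(G)$. The only irreducible characters of $\alt(9)$ with $p<0$ have degrees $105$ and $168$, with $p=-6$ and $p=-3$. So $\chi^\circ(1)\geq-35p/2$. Altogether, every non-trivial $\chi\in B_0(G)$ satisfies
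\[|p|,|q|\leq m\quad\text{and}\quad\frac2e\chi(1)\geq D+\max\{0,-35p/2\},\]
with $(m,D)=(16,486)$ or $(11,324)$. We claim that
\begin{equation}\label{ineq}
-\frac{\Phi}{\chi(1)}\leq\frac2e\Big(\frac{p^2}{187}+\frac{q^2}{500}\Big).
\end{equation}
For $p\leq0$ this follows from $-\Phi\leq|p|^3/4$ and $m/(4D+70m)<1/187$. For $p>0$ it suffices to show that $p(q^2-p^2)/4D-p^2/187\leq q^2/500$. This is affine in $q^2$ and holds at $q=0$. At $q=m$ the left side, for positive integers $p$, is below $0.49$ in the first case (largest at $p=6$) and below $0.24$ in the second (largest at $p=4$). This proves (\ref{ineq}).

Summing over the non-trivial characters gives
\[\sum_{\chi\in B_0(G)}\frac\Phi{\chi(1)}\geq2-\frac2e\Big(\frac{135e-4}{187}+\frac{135e}{500}\Big)>0.037.\]
On the other hand, $\alt(9)$ has no subgroup of index $81$, so $n\geq163$. By Lemma \ref{count}$(ii)$ and the character table of $M/\Theta$, the sum equals
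\[\frac en\Big(2-\frac28+\frac2{28}-\frac4{35}+\frac{16}{56}+\frac{54}{84}-\frac{54}{105}\Big)=\frac{297e}{140n}<0.027.\qedhere\]
\end{proof}

\section{Determining the Structure of the Normalizer of $Z$}\label{local}

From now on $G$ satisfies Hypothesis \ref{hyp}. By $(ii)$, $Z=\mathbf Z(Q)=\gen z$ has order three. The group $X:=N_G(Q)/QC_G(Q)$ acts faithfully on $V:=Q/Z$ and preserves the commutator form up to sign. The only faithful $4$-dimensional $\GF(3)\alt(5)$-module is absolutely irreducible and orthogonal. So $X_0:=X^\infty\cong\SL_2(5)$, and $V$ is the natural module for $X_0\leq\SL_2(9)$.

Every $X_0$-invariant form on $V$ is $\operatorname{Tr}(\kappa\det)$ for some $\kappa\in\GF(9)$. The normal subgroup of order four in $X$ consists of the scalars $\gen\iota$ with $\iota^2=-1$, and $\iota$ inverts $Z$. Hence $X_Z:=C_X(Z)$ has order $120$ or $240$, and the elements of $X_Z\setminus X_0$ are semilinear but not linear over $\GF(9)$.

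Let $\gen y$ be the image of $S$ in $X$ and put $C:=C_V(y)=[V,y]$, a totally isotropic subspace of order nine. The group $X_0$ has two orbits on $V^\#$, both of length $40$. Each meets $C$ in a set $\{\pm v,\pm\iota v\}$.

\begin{lemma}\label{orbit}
The conjugates of elements of $Z$ in $Q\setminus Z$ form the preimage of one $X_0$-orbit $\mathcal O$. In particular $X$ preserves both orbits. Let $v\in\mathcal O\cap C$ and let $Y$ be the preimage of $\gen v$ in $Q$. Then
\begin{enumerate}[$(i)$]
\item $N_G(Y)$ does not normalize $Z$; and
\item $v$ lies in two totally isotropic $2$-spaces contained in $\mathcal O\cup\{0\}$ whose stabilizers in $X_0$ generate $X_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z\neq Z_1\leq Q$ be any conjugate of $Z$. Conjugating in $N_G(Q)$, we may assume that its image $\gen v$ lies in $C$. Put $Y=ZZ_1$ and $W=C_S(Y)$, of order $3^5$. Let $W\leq S_1\in\syl_3(C_G(Z_1))$, and let $Q_1\trianglelefteq S_1$ be a conjugate of $Q$. As $S_1/Q_1$ is cyclic, $Z=C_Q(Y)'\leq Q_1$. So $Q_1$ normalizes $Y$ but not $Z$, which gives $(i)$.

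Also $C_{Q_1}(Y)\leq C_{S_1}(Y)=W$, whence $Z_1\leq W'$. This says that $[v^\perp,y]=\gen v$. Equivalently, $v$ is perpendicular to the vectors $w$ with $[w,y]=v$. In a $\GF(9)$-basis with $[e_2,y]=e_1$ and $v=\gamma e_1$, the condition reads $\operatorname{Tr}(\kappa\gamma^2)=0$. It holds for at most one of the two orbits. Since the elements of a coset of $Z$ in $Q\setminus Z$ are $Q$-conjugate, the first claim follows.

The element $y$ lies in two subgroups $\SL_2(3)$ of $X_0$, and together they generate $X_0$. For each of them $V$ is the natural module with scalars extended to $\GF(9)$, so $v$ lies in a natural $\GF(3)$-submodule. Its non-zero vectors form a single orbit. It is spanned by $v$ and a vector $w$ with $[w,y]=v$, so it is totally isotropic.
\end{proof}

Set $K:=C_G(Z)/Z$ and $\bar S:=S/Z$. As $-1\in X_Z$, we have $N_K(V)/O_{3'}(N_K(V))\cong V{:}X_Z$. Since $y$ acts quadratically on $V$, every element of $\bar S\setminus V$ has order three. Also $\mathbf Z(\bar S)=\bar S'=C$, and $V$ is the only abelian maximal subgroup of $\bar S$.

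\begin{lemma}\label{control}
$N_K(V)$ controls $K$-fusion in $\bar S$.
\end{lemma}
\begin{proof}
By Alperin's fusion theorem \cite[Theorem I.3.5]{AKO} it suffices to show that no $U\neq V$ is essential. Such a $U$ contains $C$ and does not lie in $V$. If $|U|=81$, then $\mathbf Z(U)=C$, and $\bar S$ centralizes $C$ and $U/C$. So $\aut_{\bar S}(U)\leq O_3(\aut(U))$ and $U$ is not essential.

If $|U|=27$, then $U$ is elementary abelian. The nine transvections with axis $C$ form a Sylow $3$-subgroup $A$ of $\aut_K(U)$. If $U$ is essential, $A$ has a conjugate $A_1$ with axis $C_1\neq C$. The transvections in $A$ and $A_1$ with centre $C\cap C_1$ generate a group of order nine which is normalized by $A$ and different from $A$. This contradicts Sylow's theorem.
\end{proof}

\begin{lemma}\label{CKv}
For $v\in V^\#$, the group $H:=C_K(v)$ is $3$-soluble and $H=O_{3'}(H)N_H(V)$.
\end{lemma}
\begin{proof}
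We may take $v\in C$. By Lemma \ref{orbit} its stabilizer in $X_Z$ has order three or six. In the first case $H$ has a normal $3$-complement, by Lemma \ref{control} and Frobenius' theorem.

In the second case $H$ has the fusion system of $\bar S\gen r$, where $r$ is a semilinear involution. So $r$ has eigenvalues $1$ and $-1$ on each of $C$ and $V/C$. By the hyperfocal subgroup theorem \cite[Section I.7]{AKO}, $P:=[\bar S,r]$ is a Sylow $3$-subgroup of $O^3(H)$. If $r$ centralizes $y$, then $P=[V,r]$ has order nine and is inverted by $r$. If $r$ inverts $y$, then $P=\gen{y,[V,r]}$ has derived group $C_C(r)=\gen v$, and $P/\gen v$ is elementary abelian of order $27$ and inverted by $r$. So Theorem \ref{ST} applies to $O^3(H)$ or to $O^3(H)/\gen v$, and $H$ is $3$-soluble.

Finally let $U:=\bar S\cap O_{3',3}(H)$. Then $H=O_{3'}(H)N_H(U)$ and $C_H(U)\leq O_{3'}(H)U$. By Lemma \ref{control}, $N_H(U)\subseteq C_H(U)N_H(V)$, and the result follows.
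\end{proof}

\begin{lemma}\label{NZ}
$N_G(Z)=O_{3'}(C_G(Z))N_G(Q)$. In particular $C_G(Z)$ is $3$-constrained.
\end{lemma}
\begin{proof}
Apply Lemma \ref{functor} to $V\leq K$ and put $N:=\Theta_VN_K(V)$. Then $N/\Theta_V\cong V{:}X_Z$. By Lemmas \ref{control} and \ref{CKv}, each $v\in V^\#$ fixes exactly one coset of $N$. So $N$ contains the normalizer of each of its subgroups that contains a conjugate of such a $v$.

Let $x\in\bar S\setminus V$. Then $C\times\gen x\in\syl_3(C_N(x))$, and each subgroup of it properly containing $\gen x$ meets $V^\#$. So $C_N(x)/\gen x$ either equals $C_K(x)/\gen x$ or is strongly $3$-embedded in it. Modulo its core it is $C{:}A$, with $A\leq C_{X_Z}(y)/\gen y$.

Now $N_{X_Z}(\gen y)/\gen y$ acts faithfully on $C$ and preserves both orbits, so it lies in a dihedral group of order eight. Its elements of order four come from $X_0$ and invert $y$. Thus $A$ has exponent at most two and is diagonalizable. Lemma \ref{small} gives $C_K(x)\leq N$.

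If $N<K$, it follows that $N$ is strongly $3$-embedded in $K$. Consider the elements of $N$ whose image in $X_Z$ has order three. They have order three modulo $\Theta_V$, and they form a proportion $20/|X_Z|\geq1/12$ of $N$. Their conjugates form the same proportion of $K\setminus N$. But Lemma \ref{count}$(iii)$ bounds that proportion by $1/|V|=1/81$. Hence $K=N$. So $QO_{3'}(C_G(Z))=O_{3',3}(C_G(Z))$, and a Frattini argument finishes the proof.
\end{proof}

\section{The Structure of $G$}\label{final}

\begin{lemma}\label{M}
There is a $3'$-subgroup $\Theta$ such that $M:=N_G(\Theta)$ contains $N_G(Z)$ and $M/\Theta\cong\HN$ or $\aut(\HN)$.
\end{lemma}
\begin{proof}
Take $Y$ as in Lemma \ref{orbit}, and let $A_1,A_2\leq Q$ be the preimages of the two $2$-spaces found there. They are elementary abelian of order $27$, and all their subgroups of order three are conjugate to $Z$. By Lemmas \ref{NZ} and \ref{functor},
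\[\Theta:=\Theta_Y=\Theta_{A_1}=\Theta_{A_2}\]
is a $3'$-group with $C_\Theta(z)=O_{3'}(C_G(Z))$. It is normalized by $N_G(A_1)$, $N_G(A_2)$ and $N_G(Y)$. By Lemma \ref{orbit} the group they generate contains $N_G(Q)$, so $N_G(Z)\leq M$ by Lemma \ref{NZ}.

The normalizer of $Z$ in $M/\Theta$ is isomorphic to $N_G(Z)/O_{3'}(C_G(Z))$. In it $Q$ is normal and self-centralizing, with quotient $X$. With Lemma \ref{orbit}$(i)$, Theorem \ref{astill} now applies to $M/\Theta$.
\end{proof}

\begin{lemma}\label{strong}
If $M<G$, then $M$ is strongly $3$-embedded in $G$.
\end{lemma}
\begin{proof}
Let $z,a$ represent the $M$-classes of elements of order three, as in Lemma \ref{HN}$(ii)$. They are not conjugate in $G$, because $C_G(z)$ does not involve $\alt(9)$. So $z$ fixes exactly one coset of $M$. Hence $M$ contains the normalizer of each of its subgroups that contains a conjugate of $z$. It remains to prove that $C_G(a)\leq M$.

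Let $A\leq C_M(a)$ be a subgroup of order nine containing $a$. Then $A=\gen{a,b}$, where $b$ maps into $\alt(9)$. We show that $N_G(A)\leq M$. By Lemma \ref{HN}$(ii)$ we may suppose that $b$ maps to a $3$-cycle. Then $C_M(A)/A$ is $\alt(6)$ or $\sym(6)$ modulo its core. Every $3$-subgroup of $C_M(A)$ properly containing $A$ has an element of type $3^2$ or $3^3$, and hence contains a conjugate of $z$. So $C_M(A)/A$ equals $C_G(A)/A$ or is strongly $3$-embedded in it. By Lemma \ref{A6}, $C_G(A)\leq M$, and then $N_G(A)\leq M$ by a Frattini argument.

Put $H=N_G(\gen a)$ if $M/\Theta\cong\HN$, and $H=C_G(a)$ otherwise. We have shown that $(H\cap M)/\gen a$ equals $H/\gen a$ or is strongly $3$-embedded in it. Modulo its core it is $\sym(9)$, so $H\leq M$ by Lemma \ref{S9}.
\end{proof}

For the rest of the article let $G$ be a counterexample to Theorem \ref{main} of least order. Then $O_{3'}(G)=1$ and $M<G$, so $\Theta=O_{3'}(M)\neq1$. Set $L:=O^{3'}(M)$.

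A proper subgroup $H$ of $G$ containing $L$ satisfies Hypothesis \ref{hyp}. By minimality $H=O_{3'}(H)LN_H(S)$, so $H\leq M$ by Lemma \ref{basic}$(ii)$. Lemma \ref{basic}$(iii)$ now shows that $G$ is simple.

\begin{lemma}\label{central}
$L$ centralizes $\Theta$.
\end{lemma}
\begin{proof}
Suppose not. We first find a perfect subgroup $N\leq L\Theta$ such that $R:=N\cap\Theta$ is nilpotent, $N/R\cong\HN$ and $[R,N]\neq1$. By coprime action $S$ acts non-trivially on some $S$-invariant Sylow subgroup $R_0$ of $\Theta$. Choose $N_1\leq N_{L\Theta}(R_0)$ minimal subject to $N_1\Theta=L\Theta$. Then $N_1$ is perfect and $N_1\cap\Theta$ lies in its Frattini subgroup. If $N_1\cap\Theta$ is not central in $N_1$, take $N=N_1$. Otherwise $N_1\cong\HN$, and we take $N=[R_0,N_1]N_1$.

Let $U\leq R$ be normal in $N$ and minimal subject to $[U,N]\neq1$, and put $U_0:=U\cap\mathbf Z(N)$. Then $U=[U,N]$, and $U/U_0$ is a non-central chief factor. As $R$ is nilpotent, this factor is a faithful $\HN$-module in some characteristic $r\neq3$. Restriction to $3^{1+4}_+$, whose centre is inverted, shows that its dimension is at least $18$. If $r=2$, restriction to $5^{1+4}_+$ shows that its dimension is at least $100$. So $|U/U_0|\geq5^{18}$.

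Let $1\neq\chi\in B_0(G)$. We claim that $\chi(1)>8\cdot10^7$. As $\chi$ is faithful, $\chi'_R$ has an irreducible constituent $\theta$ that is non-trivial on $U$. If $\theta$ is not $N$-invariant, the claim follows from Lemmas \ref{clifford} and \ref{mu}$(iii)$.

Suppose that $\theta$ is invariant. Since $U=[U,N]$, the elements of $U$ represented by scalars are precisely those of $U_0$. As $[U,R]\leq U_0$, each $u\in U\setminus U_0$ is represented by a matrix conjugate to a different scalar multiple of itself. So $\theta$ vanishes on $U\setminus U_0$, and $\theta(1)^2\geq|U/U_0|$. Lemma \ref{clifford} gives $\chi(1)\geq5^9\cdot3^6$, which proves the claim.

Now apply Lemma \ref{count}$(ii)$ to $(a,z,z)$. We have $\sum\chi(z)^2\leq58320$ and $\chi(a)^2\leq3\cdot9!<1044^2$. So the left side is at least
\[1-\frac{1044\cdot58320}{8\cdot10^7}>0.2.\]
The right side is at most $58320/|G:M|$. A $3'$-subgroup of $M$ has index at least $3^6\cdot19000$ by Lemma \ref{HN}$(v)$, so $|G:M|>10^7$. This is a contradiction.
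\end{proof}

It follows that $L\cong\HN$, and $|\Theta|$ is odd by Lemma \ref{even}. Choose $t$, $Q_t$ and $F=\gen{t,f}$ in $L$ as in Lemma \ref{HN}.

\begin{lemma}\label{sylow}
We have $N_G(Q_t)\leq M$, $|G:M|$ is odd and $M=\Theta\times L$. Involutions of $M$ that are conjugate in $G$ are conjugate in $M$.
\end{lemma}
\begin{proof}
Let $P\cong3^2$ be a Sylow $3$-subgroup of $C_L(t)$. It normalizes a Sylow $3$-subgroup of $C_G(Q_t)$, which therefore lies in $C_M(Q_t)=\Theta\times\gen t$ and is trivial. By Lemma \ref{basic}$(ii)$, $C_G(Q_t)=\Theta\times\gen t$. So $N_G(Q_t)\leq N_G(\Theta)=M$. As $Q_t$ is characteristic in a Sylow $2$-subgroup of $M$, the index $|G:M|$ is odd.

Let $w\in M$ be an involution. In every conjugate of $M$ containing it, $w$ centralizes an element of order three. By Lemma \ref{basic}$(i)$, each such conjugate contains a Sylow $3$-subgroup of $C_G(w)$ and is determined by it. So $C_G(w)$ permutes these conjugates transitively, which means that $w^G\cap M=w^M$.

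If $M>\Theta L$, an involution of $M\setminus\Theta L$ therefore has no conjugate in $L$. Thompson's transfer lemma then contradicts the simplicity of $G$.
\end{proof}

\begin{lemma}\label{Ct}
$C_G(t)\leq M$.
\end{lemma}
\begin{proof}
A Sylow $3$-subgroup of $C_M(F)=\Theta\times C_L(F)$ has order three, and its normalizer in $G$ lies in $M$. By Lemma \ref{HN}$(iv)$ and Burnside's theorem, $C_G(F)$ has a normal $3$-complement. This is normalized by a subgroup $3^2$ of $N_L(F)$, so $C_G(F)=\Theta\times C_L(F)$. If $F\leq M^g$, then $\Theta^g$ centralizes $F$ and has order prime to six. So $\Theta^g=\Theta$ and $g\in M$. Thus $F$ fixes exactly one coset of $M$.

Suppose that $H:=C_G(t)\nleq M$. Then $H\cap M$ is strongly $3$-embedded in $H$, and $f$ fixes exactly one of its cosets. We have $O:=O_{3'}(H)\leq\Theta\times Q_t$. If $Q_t\leq O$, then $Q_t\trianglelefteq H$, contrary to Lemma \ref{sylow}. So $O\cap Q_t=\gen t$ by Lemma \ref{HN}$(iii)$.

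By Lemma \ref{basic}$(iii)$, $O^{3'}(H/O)$ is simple and transitive on the cosets of $H\cap M$. It contains the image of $Q_t$, so it contains the $2$-central involution $fO$. Its point stabilizer has two composition factors $\alt(5)$, contrary to Theorem \ref{holt}.
\end{proof}

By Lemmas \ref{sylow} and \ref{Ct}, the $2$-central involution $t$ fixes exactly one coset of $M$. As $G$ is simple and $M$ has a composition factor $\HN$, this contradicts Theorem \ref{holt}. The proof of Theorem \ref{main} is complete.

\end{document}
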